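\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wh}{\widetilde h}
\newcommand{\pr}{\mathrm{pr}}
\newenvironment{statement}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\title[A proof by one reflection]
{On a classical correspondence between K3 surfaces:\\
a proof by one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface with a primitive polarization $H$ of degree $8$,
and $Y$ the moduli space of sheaves on $X$ with Mukai vector $(2,H,2)$.
Madonna and Nikulin found conditions on the Picard lattice which imply
$Y\cong X$ and are necessary for general $X$. We give a short proof of their
criterion for arbitrary Picard number and, independently, of their explicit
criterion by classes of square $\pm4$. The lattice $H^2(Y,\Z)$ is a
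$2$-neighbour of $H^2(X,\Z)$. For general $X$ of Picard number $2$, one has
$Y\cong X$ exactly when the reflection in one algebraic class exchanges these
lattices. The sum of the two lattices determines this class modulo $2$, and its
square up to sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface with a primitive polarization $H$ of degree
$8$, and let $Y$ be the K3 surface of moduli of sheaves on $X$ with Mukai
vector $v=(2,H,2)$. In the classical case, three quadrics cut out $X$ in
$\mathbb P^5$, and $Y$ is the smooth minimal model of the double plane branched
along the discriminant sextic of their net (see \cite{Mu1},
\cite[Sect.~2.1]{MN1}). We call $X$ \emph{general} (for its Picard lattice
$N(X)$) if $\pm1$ are the only Hodge isometries of its transcendental lattice.

\begin{statement}{Question}
For which pairs $(N(X),H)$ does one have $Y\cong X$?
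\end{statement}

Madonna and Nikulin gave a criterion for every Picard number
\cite[Theorem~2.2.3]{MN1}. It is Theorem 2.2.1 below. From it they deduced
the following explicit result \cite[Introduction and Corollary~3.1.9]{MN1}.

\begin{statement}{Theorem (Madonna--Nikulin)}
Suppose that some $h_1\in N(X)$ satisfies
\[
h_1^2=\pm4,\qquad h_1\cdot H\equiv0\pmod 2,\qquad
\det\,[H,h_1]_{\pr}\equiv1\pmod 2, \tag{0.1}
\]
where $[H,h_1]_{\pr}$ is the smallest primitive sublattice of $N(X)$
containing $H$ and $h_1$. Then $Y\cong X$.
Conversely, $Y\cong X$ implies that such an $h_1$ exists, provided that
$\rho(X)=1$, or that $\rho(X)=2$ and $X$ is general.
\end{statement}

For $\rho(X)=2$ and $\det N(X)=-d$, the condition means that
$d\equiv1\pmod8$ and that one of the equations $a^2-db^2=\pm8$ is solvable in
integers \cite[Theorem~3.1.7]{MN1}. We prove all three criteria here.

The proof in \cite{MN1} computes $N(Y)$ for each of the four possible
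divisibilities of $H$ and follows the discriminant group through Mukai's
isomorphism. For Picard number $2$, the general criterion is then turned into
the equation $x^2-dy^2=16$ with $x\equiv\pm4\pmod d$. A prime factorization
argument parametrizes its solutions by those of $a^2-db^2=\pm8$, and the latter
are finally recognized as classes $h_1$. This method was extended to other
Mukai vectors in \cite{MN2}, \cite{N1}.

Sufficiency was explained later. In \cite{MN3}, \cite{MN4}, Madonna and
Nikulin wrote $h_1=H+2D$, tensored by $\mathcal O(D)$ and applied isomorphisms
of Tyurin. Nikulin \cite{N2}, \cite{N3} showed that Tyurin's isomorphisms act
on $H^2(X,\Q)$ as reflections, and he factored the action of any such
self-correspondence of a general $X$ into reflections. This is the work closest
to ours. For the necessity of the explicit conditions, these papers rely on the
calculations of \cite{MN1} and \cite{N1}.

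Our proof of the Theorem avoids these calculations. It uses neither
discriminant groups, nor the general criterion, nor any Diophantine equation.
Put $L=H^2(X,\Z)$. There are three steps.
\begin{enumerate}
\item The lattice $H^2(Y,\Z)$ is
$L'=\{x\in L\mid x\cdot H\text{ is even}\}+\Z\,H/2$.
\item For general $X$, an isomorphism $Y\cong X$ gives an isometry $L'\to L$
which is the identity on the transcendental lattice. The reflection in $H/2$
preserves $L'$, so we can make its determinant $-1$. If $\rho(X)=2$, it is then
the reflection in a single primitive vector $w\in N(X)$.
\item The group $(L+L')/L$ is generated by $H/2$, and also by $2w/w^2$.
Hence $w^2=\pm4$ and $w\equiv H\pmod2$. Conversely, the reflection in any such
$w$ exchanges $L$ and $L'$.
\end{enumerate}
The details are in Sects.~2.1 and 3.1, and Sect.~3.2 restates the result in the
terms of \cite{MN1}. The general criterion also follows quickly from step (1);
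see Sects.~2.2 and 2.3, which are not used elsewhere. In Sect.~4 the three steps
are applied to polarizations of any degree. We do not discuss the variants of
the criteria in terms of $N(Y)$, or the nef cones studied in
\cite[Sect.~3.2]{MN1}.

The ingredients are known. The lattice $L'$ is a neighbour of $L$ in the sense
of Kneser \cite{K}; see \cite{V} for neighbours and isogenies of K3 surfaces.
That the two Picard lattices are neighbours when $H\cdot N(X)=\Z$ appears in
\cite[(2.3.17)]{MN1}. The cyclic group attached to a rational reflection is used
by Buskin \cite{B} and Huybrechts \cite[Sect.~1.2]{H2}. Our proof of sufficiency
is a direct check of the reflection which underlies \cite{MN3} and \cite{N2}.
What we have not found in the literature is the proof of necessity by steps
(2) and (3).

As in \cite{MN1}, the geometric input consists of the Global Torelli Theorem
and Mukai's description of the periods of $Y$. No result of
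\cite{MN1} or of its sequels is used.

\section{Notations and standard facts about lattices and K3 surfaces}

\subsection{Lattices}
Lattices are integral and non-degenerate. For a lattice $M$ we write
$M_\Q=M\otimes\Q$, and $M^*\subset M_\Q$ is the dual lattice. Square brackets
mean ``generated by''. A vector $w$ with $w^2\ne0$ defines the reflection
\[
s_w(x)=x-\frac{2(x\cdot w)}{w^2}\,w
\]
of $M_\Q$. We need three elementary facts.

\begin{itemize}
\item[(L1)] If $M$ is unimodular and $S\subset M$ is a primitive sublattice,
the orthogonal projection maps $M$ onto $S^*$, because every linear form on $S$
extends to $M$. Likewise, $w\cdot M=\Z$ for every primitive $w\in M$.
\item[(L2)] If $S\subset M$ have the same rank and $|\det S|=|\det M|$, then
$S=M$, because $\det S=[M:S]^2\det M$.
\item[(L3)] If $M$ has rank at most $2$, an isometry of $M_\Q$ of determinant
$-1$ is a reflection, because every isometry is a product of at most two
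reflections.
\end{itemize}

\subsection{K3 surfaces}
For a projective K3 surface $X$, the lattice $L=H^2(X,\Z)$ is even and
unimodular. The Picard lattice $N=N(X)$ consists of the elements of $L$
orthogonal to $H^{2,0}(X)$, and $\rho(X)$ is its rank. The transcendental
lattice is $T=T(X)=N^\perp$. An isometry is \emph{Hodge} if it respects
$H^{2,0}$. The Mukai lattice is $\Z\oplus L\oplus\Z$ with
$(a,x,b)^2=x^2-2ab$.

\begin{statement}{Global Torelli Theorem (\cite{PS}; see \cite[Ch.~7]{H1})}
Two projective K3 surfaces are isomorphic if and only if there is a Hodge
isometry between their second integral cohomology lattices.
\end{statement}

\begin{statement}{Mukai's Theorem (\cite{Mu2}; see \cite[Ch.~10]{H1})}
Let $H$ be a primitive polarization of $X$ with $H^2=2pq$, where $p,q\ge1$, and
let $v=(p,H,q)$. The moduli space $Y$ of sheaves with Mukai vector $v$, stable
for a generic polarization, is a K3 surface. There is an isometry
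$H^2(Y,\Z)\cong v^\perp/\Z v$ which takes $H^{2,0}(Y)$ to the image of
$H^{2,0}(X)$.
\end{statement}

\section{The correspondence and the criterion for arbitrary Picard number}

\subsection{The correspondence}
In Sects.~2 and 3 we have $H^2=8$ and $v=(2,H,2)$. Put
\[
h=H/2,\qquad L_0=\{x\in L\mid x\cdot H\text{ is even}\},\qquad
L'=L_0+\Z h\subset L_\Q .
\]
Note that $h^2=2$.

\begin{statement}{Proposition 2.1.1}
There is an isometry $H^2(Y,\Z)\cong L'$ which takes $H^{2,0}(Y)$ to
$H^{2,0}(X)$. In particular, $L'$ is unimodular.
\end{statement}

\begin{proof}
We have $(a,x,b)\in v^\perp$ if and only if $x\cdot H=2(a+b)$. So the map
$(a,x,b)\mapsto x-ah$ sends $v^\perp$ onto $L'$. It preserves the form, since
\[
(x-ah)^2=x^2-2a(a+b)+2a^2=x^2-2ab .
\]
Its kernel is $\Z v$ because $H$ is primitive, and it is the identity on
$H^{2,0}(X)$. Now apply Mukai's Theorem.
\end{proof}

We identify $H^2(Y,\Z)$ with $L'$. Then
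\[
N(Y)=L'\cap N_\Q=(N\cap L_0)+\Z h,\qquad T(Y)=L'\cap T_\Q\supset T.
\tag{2.1.1}
\]
Call an isometry $g$ of $L_\Q$ \emph{admissible} if $g(L')=L$ and $g|_T=\pm1$.

\begin{statement}{Proposition 2.1.2}
If there is an admissible isometry, then $Y\cong X$. The converse holds for
general $X$.
\end{statement}

\begin{proof}
An admissible isometry is Hodge, so the Global Torelli Theorem gives the first
claim. An isomorphism $Y\cong X$ gives a Hodge isometry $g\colon L'\to L$, which
maps $T(Y)$ onto $T$. Hence $T(Y)=T$ by (2.1.1) and (L2). Thus $g|_T$ is a Hodge
isometry of $T$, and it is $\pm1$ for general $X$.
\end{proof}

\subsection{Formulation of the general criterion}
We recall the notation of \cite{MN1}. For $P\in N$ with $P^2>0$, define
$\gamma(P)>0$ by $P\cdot N=\gamma(P)\Z$. Let $K(P)$ be the orthogonal complement
of $P$ in $N$, and $\pi_P\colon N_\Q\to K(P)_\Q$ the orthogonal projection.

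Suppose that $\gamma(P)=1$. An element of $N$ whose product with $P$ is $1$ has
the form $P/P^2+u_P$, where $u_P\in K(P)^*$ is unique modulo $K(P)$, and
\[
N=K(P)+\Z\,(P/P^2+u_P). \tag{2.2.1}
\]
The \emph{characteristic map} $\kappa(P)\colon K(P)^*\to N^*/N$ is defined by
\[
\kappa(P)(k)=k-(k\cdot u_P)P+N .
\]
If $z=k+cP\in N^*$ with $k=\pi_Pz$, then $k\cdot u_P+c\in\Z$ by (2.2.1).
Therefore
\[
\kappa(P)(\pi_Pz)=z+N\qquad\text{for all }z\in N^*. \tag{2.2.2}
\]
The elements $u_H$ and $u_{\wh}$ below are called $u^*$ and $w^*$ in
\cite{MN1}.

\begin{statement}{Theorem 2.2.1 (\cite[Theorem 2.2.3]{MN1})}
The following conditions together imply $Y\cong X$, and for general $X$ they
are also necessary.

\textup{(a)} $\gamma(H)=1$.

\textup{(b)} There are $\wh\in N$ with $\wh^2=2$ and $\gamma(\wh)=1$, and an
embedding of lattices $f\colon K(H)\to K(\wh)$, such that
\[
K(\wh)=[f(K(H)),\,4f(u_H)],\qquad u_{\wh}\equiv2f(u_H)\pmod{K(\wh)}.
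\]

\textup{(c)} For some $\varepsilon=\pm1$, the dual map
$f^*\colon K(\wh)^*\to K(H)^*$ satisfies
\[
\kappa(\wh)(k)=\varepsilon\,\kappa(H)(f^*k)\qquad\text{for all }k\in K(\wh)^*.
\]
\end{statement}

\subsection{Proof}
Write $N'=N(Y)$.

\smallskip
\emph{Condition \textup{(a)}.} If $\gamma(H)\neq1$, then $\gamma(H)$ is even,
as it divides $8$. By (2.1.1), $N'=N+\Z h$ then contains $N$ properly. So
$\det N'\ne\det N$ and $Y\not\cong X$.

We may thus assume (a). Every admissible isometry has the form
$F\oplus\varepsilon$ on $N_\Q\oplus T_\Q$, with $F(N')=N$ and
$\varepsilon=\pm1$. By Proposition 2.1.2, it suffices to show that the pairs
$(\wh,f)$ in (b) correspond to the isometries $F$ of $N_\Q$ with $F(N')=N$, and
that (c) says that $F\oplus\varepsilon$ is admissible.

\smallskip
\emph{Condition \textup{(b)}.} By (2.2.1), we have
$N\cap L_0=K(H)+\Z(h/2+2u_H)$. Adjoining $h$, we get
\[
N'=K'+\Z\,(h/2+2u_H),\qquad K'=[K(H),\,4u_H], \tag{2.3.1}
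\]
and $K'$ is the orthogonal complement of $h$ in $N'$. If $F(N')=N$, then
$F$ carries (2.3.1) to the decomposition (2.2.1) for $\wh=F(h)$. So $\wh$ and
$f=F|_{K(H)}$ satisfy (b). Conversely, given (b), the same two formulas define
an isometry $F$ of $N_\Q$, and $F(N')=N$ by (2.3.1) and (2.2.1). The map $f^*$
is the restriction of $F^{-1}$.

\smallskip
\emph{Condition \textup{(c)}.} Let $g=F\oplus\varepsilon$. Since
$g(h)=\wh\in L$, (L2) shows that $g$ is admissible if and only if
$g(L_0)\subset L$. Take $y\in L_0$, and let $z$ be its projection to $N_\Q$.
As $y$ lies in both $L$ and $L'$, both $z$ and $Fz$ lie in $N^*$. Put
$k=F(\pi_Hz)=\pi_{\wh}(Fz)$. We have $g(y)-\varepsilon y=Fz-\varepsilon z$, so
(2.2.2) gives
\[
g(y)\in L\iff Fz\equiv\varepsilon z\pmod N
\iff\kappa(\wh)(k)=\varepsilon\,\kappa(H)(f^*k).
\]
By (L1), $L'$ projects onto $(K')^*$, and $h$ projects to $0$. Hence, as $y$
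runs through $L_0$, the element $\pi_Hz$ runs through $(K')^*$, and $k$ runs
through $K(\wh)^*$. So $g$ is admissible if and only if (c) holds. \qed

\section{Reflections and the case of Picard number 2}

\subsection{The criterion by one reflection}
Consider the following condition on $w\in N$:
\[
w^2=\pm4,\qquad w\in H+2N. \tag{3.1.1}
\]
Such a $w$ is primitive, since $N$ is even. Writing $w=H+2D$ and dividing $w^2$
by $4$, we get $\pm1=2+H\cdot D+D^2$. Thus
\[
H\cdot D\ \text{is odd}. \tag{3.1.2}
\]

\begin{statement}{Lemma 3.1.1}
Let $w\in N$ be primitive with $w^2\ne0$. Then $s_w$ is admissible if and only
if $w$ satisfies \textup{(3.1.1)}.
\end{statement}

\begin{proof}
The involution $s_w$ is the identity on $T$. So it is admissible if and only if
$s_w(L)=L'$.

Suppose that $s_w(L)=L'$, and write $w^2=2n$. Since $w\cdot L=\Z$, we have
\[
L+\Z\,\frac wn=L+s_w(L)=L+L'=L+\Z\,\frac H2. \tag{3.1.3}
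\]
Modulo $L$, the left side is cyclic of order $|n|$ and the right side has order
$2$. Hence $n=\pm2$ and $(w-H)/2\in L\cap N_\Q=N$.

Conversely, let $w=H+2D$ satisfy (3.1.1). For $x\in L$ we have
\[
s_w(x)=x+c\,\frac w2=(x+cD)+ch,\qquad c=\mp\,x\cdot w .
\]
Here $c\equiv x\cdot H\pmod2$, so $x+cD\in L_0$ by (3.1.2). Thus
$s_w(L)\subset L'$, and (L2) gives equality.
\end{proof}

\begin{statement}{Theorem 3.1.2}
For any $\rho(X)$, if some $w\in N$ satisfies \textup{(3.1.1)}, then
$Y\cong X$. The converse holds if $\rho(X)=2$ and $X$ is general. If
$\rho(X)=1$, then $Y\not\cong X$.
\end{statement}

\begin{proof}
The first claim follows from Lemma 3.1.1 and Proposition 2.1.2.

Let $X$ be general with $\rho(X)=2$ and $Y\cong X$. Take an admissible $g$.
Replacing $g$ by $-g$ if needed, we have $g|_T=1$. Since $h\in L'$ and $h^2=2$,
the reflection $s_h$ preserves $L'$. So $gs_h$ is also admissible and is the
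identity on $T$. One of $g$ and $gs_h$ has determinant $-1$ on the plane $N_\Q$.
By (L3), it equals $s_w$ for a primitive $w\in N$, and Lemma 3.1.1 gives
(3.1.1).

If $\rho(X)=1$, then $N(X)=\Z H$ and $N(Y)=\Z h$ are not isometric.
\end{proof}

\subsection{Two other forms of the criterion}
The Theorem of the Introduction follows from Theorem 3.1.2 and the next
observation, which is due to Madonna and Nikulin \cite[Lemma~3.1]{MN3}.

\begin{statement}{Lemma 3.2.1}
An element $h_1=w$ of $N$ satisfies \textup{(0.1)} if and only if it satisfies
\textup{(3.1.1)}.
\end{statement}

\begin{proof}
In both cases $w^2=\pm4$, so $w\notin\Z H$. Hence $S=[H,w]_{\pr}$ has a basis
$H,x$. Its determinant $8x^2-(H\cdot x)^2$ has the parity of $H\cdot x$.

Assume (0.1) and write $w=mH+nx$. Then $H\cdot x$ is odd and $H\cdot w$ is even,
so $n$ is even. Since $w^2=\pm4$ and $N$ is even, $w\notin2N$. So $m$ is odd and
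$w\in H+2N$.

Assume (3.1.1), with $w=H+2D$. Then $H\cdot w$ is even. Also $D\in S$, so
$H\cdot x$ is odd by (3.1.2).
\end{proof}

\begin{statement}{Corollary 3.2.2 (see \cite[Theorem 3.1.7]{MN1})}
Let $X$ be general with $\rho(X)=2$ and $\det N=-d$. Then $Y\cong X$ if and only
if $d\equiv1\pmod8$ and $a^2-db^2=\pm8$ for some integers $a,b$.
\end{statement}

\begin{proof}
Take a basis $H,x$ of $N$ and put $e=H\cdot x$. Then $d=e^2-8x^2$, so $d$ is odd
exactly when $e$ is odd, and in that case $d\equiv1\pmod8$. By the Theorem, this
is necessary for $Y\cong X$, and we assume it. The elements having even product
with $H$ are $h_1=mH+2bx$ with $m,b\in\Z$, and
\[
2h_1^2=(4m+be)^2-db^2 .
\]
So an element satisfying (0.1) gives a solution. Conversely, if
$a^2-db^2=\pm8$, then $8$ divides $(a-be)(a+be)$, and $4$ divides one of the
factors. After changing the sign of $b$ if needed, $a=4m+be$ with $m\in\Z$.
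Then $mH+2bx$ satisfies (0.1).
\end{proof}

In such a solution $a\equiv b\pmod 2$. Both are odd, because
$(a/2)^2-d(b/2)^2=\pm2$ is impossible modulo $4$ for even $a,b$. So the numbers
$d$ satisfying the condition are the positive integers $(a^2\mp8)/b^2$ with
$a,b$ odd, and $b=1$ already gives infinitely many. In the classical example
where $X$ contains a line $l$, one takes $w=H+2l$, and $\det\,[H,l]=-17$.

\section{A more general situation}

The same argument proves the criterion of Nikulin \cite{N1} for primitive
polarizations of any degree. We state it in the form of
\cite[Theorem~3.3]{MN4}.

\begin{statement}{Theorem 4.1}
Let $H$ be a primitive polarization of $X$ with $H^2=2pq$, where $p,q\ge1$, and
let $Y$ be the moduli space of sheaves with Mukai vector $v=(p,H,q)$. Suppose
that for $n=p$ or for $n=q$ there is $w\in\Z H+nN$ with $w^2=\pm2n$. Then
$Y\cong X$. The converse holds if $X$ is general and $\rho(X)\le2$.
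\end{statement}

\begin{proof}
Now $(a,x,b)\in v^\perp$ means that $x\cdot H=aq+bp$. In this case
$(x-aH/p)^2=x^2-2ab$ and $s_H(x-aH/p)=x-bH/q$. As in Proposition 2.1.1, the
first formula identifies $H^2(Y,\Z)$ with
\[
L^{(p)}=\{x-aH/p\mid x\in L,\ a\in\Z,\ x\cdot H\equiv aq\ (\mathrm{mod}\ p)\}.
\]
The second shows that $s_H(L^{(p)})$ is the lattice $L^{(q)}$ obtained by
exchanging $p$ and $q$. Hence $Y\cong X$ if $s_w(L)$ equals $L^{(p)}$ or
$L^{(q)}$ for some $w\in N$.

Let $w=mH+pD$ with $D\in N$ and $w^2=2\varepsilon p$, where $\varepsilon=\pm1$.
Then $m(mq+H\cdot D)\equiv\varepsilon\pmod p$, so $m$ is a unit modulo $p$. For
$x\in L$, put $c=-\varepsilon\,x\cdot w$. We have $s_w(x)=(x+cD)+cmH/p$ and
\[
m\bigl((x+cD)\cdot H+cmq\bigr)\equiv x\cdot w+c\varepsilon=0\pmod p .
\]
So $s_w(x)\in L^{(p)}$, and $s_w(L)=L^{(p)}$ by (L2). The case $n=q$ is
symmetric.

Conversely, let $X$ be general with $\rho(X)\le2$ and $Y\cong X$. Since
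$T\subset L^{(p)}$, the proof of Proposition 2.1.2 gives, after a change of sign
if needed, an isometry $g\colon L^{(p)}\to L$ with $g|_T=1$. By (L3), one of
$g$ and $gs_H$ equals $s_w$ for a primitive $w\in N$. Thus $s_w(L)=L^{(n)}$ with
$n=p$ or $n=q$. As $w\cdot L=H\cdot L=\Z$, adding $L$ to both sides gives
\[
L+\Z\,\frac{2w}{w^2}=L+\Z\,\frac Hn .
\]
Comparing these cyclic groups modulo $L$, we get $w^2=\pm2n$ and
$w\in\Z H+nN$.
\end{proof}

The two cases $n=p$ and $n=q$, which are the two series of \cite{N1}, thus
come from the two possible signs of $\det g$.

\end{document}
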